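\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{EPW cubes and their canonical covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iliev, Kapustka, Kapustka and Ranestad that double EPW cubes are irreducible holomorphic symplectic sixfolds of $K3^{[3]}$-type, with a polarization of degree $4$ and divisibility $2$, and that the corresponding moduli space is unirational. We define the double cover as the square root of a bicanonical form. Every dominant rational map from a smooth projective sixfold with trivial canonical bundle to the EPW cube then lifts to the cover, and the comparison with a Hilbert scheme reduces to the fact that a quadric surface contains at most two planes. No Schubert calculus is needed.
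\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold is \emph{irreducible holomorphic symplectic} (IHS) if it is simply connected and its holomorphic $2$-forms are the multiples of one nowhere degenerate form. It is of \emph{$K3^{[n]}$-type} if it is deformation equivalent to the Hilbert scheme $S^{[n]}$ of a K3 surface $S$. We write $q$ for the Beauville--Bogomolov form. The \emph{degree} of a polarization $h$ is $q(h)$, and its \emph{divisibility} is the positive generator of the group of its products with integral classes.

Few locally complete families of polarized IHS manifolds have been constructed explicitly. In dimension four the best known are the varieties of lines on cubic fourfolds \cite{BD} and the double EPW sextics \cite{OG06}. A family in dimension six was found by Iliev, Kapustka, Kapustka and Ranestad \cite{IKKR}. The purpose of this paper is to give a simpler proof of their main theorem.

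To state it, fix a complex vector space $W$ of dimension $6$ with a volume form. The wedge product defines a symplectic form $\eta$ on $\wedge^3W$. Let $LG$ be the $55$-dimensional Grassmannian of Lagrangian subspaces of $\wedge^3W$, and let $G=G(3,W)\subset\PP(\wedge^3W)$. Each $U\in G$ gives a Lagrangian subspace $T_U=\wedge^2U\wedge W$. For $A\in LG$ put
\[
D_k^A=\{U\in G\mid \dim(A\cap T_U)\geq k\},
\]
with the scheme structure defined by the minors of size $11-k$ of the pairing $\eta\colon A\times T_U\to\C$. The scheme $D_2^A$ is the \emph{EPW cube} of $A$. Consider the open set
\[
LG^1=\{A\in LG\mid \PP(A)\cap G=\emptyset,\ D_4^A=\emptyset\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{IKKR}}]\label{main}
For every $A\in LG^1$ the singular locus of $D_2^A$ is $D_3^A$, and there is a natural double cover $f\colon Y_A\to D_2^A$ branched along it. The variety $Y_A$ is an IHS sixfold of $K3^{[3]}$-type, and $h=f^*\oo_G(1)$ is a polarization of degree $4$ and divisibility $2$. The moduli space $\cM$ of polarized IHS sixfolds of $K3^{[3]}$-type with this degree and divisibility is unirational.
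\end{thm}

Debarre and Kuznetsov \cite{DK20} gave a second construction of the cover, by reflexive sheaves. They take the properties of the loci $D_k^A$ from \cite{IKKR}. The descriptions of $Y_A$ by stable objects \cite{KKM} and by twisted cubics \cite{FGLZ} start from Theorem \ref{main}. As far as we know, the original proof is the only one of the whole statement.

We keep the strategy of \cite{IKKR}, which goes back to O'Grady: construct a smooth family and show that one member is birational to $S^{[3]}$, for a K3 surface $S$ of degree $10$. We also use their rational map $\psi\colon S^{[3]}\dashrightarrow D_2^A$. The proof runs as follows.

In Section \ref{loci} we obtain the local structure of $D_2^A$ from a lemma on commuting matrices, and its irreducibility from the simple connectedness of $LG$. In Section \ref{cover} we define $Y_A$ as the canonical cover of $D_2^A$. Smoothness and the triviality of the canonical bundle can then be read off in local coordinates. These two sections replace the Chow ring computations, the diophantine system and the extremal contraction of \cite{IKKR}.

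The main point is Lemma \ref{lift}, by which $\psi$ lifts to $Y_A$ as soon as it is dominant. In Section \ref{special} it is therefore enough to show that $\psi$ is at most two-to-one on some open set. We need neither its exact fibres nor its ramification locus. We also check directly that the special Lagrangian space lies in $LG^1$, without comparing divisors in $LG$. The polarization is $2H-3\delta$, which gives its degree and divisibility at once, without the degree of $D_2^A$. In Section \ref{proof} we prove that the family dominates $\cM$ by comparing degrees of line bundles on a curve.

Several other ingredients have precedents. The reduction to a family of quadratic forms in Proposition \ref{local} is that of \cite{OG13}, \cite[Section 2.2]{IKKR} and \cite{Rizzo}. Canonical covers are a standard tool \cite{Reid}, and the link between the canonical class of a locus of even corank and its double cover is observed in \cite[Section 3.1]{DK20}. The correspondence between quadrics and Lagrangian spaces in Section \ref{special} comes from \cite{OG13,IM,DK18}, and linear spaces in quadrics are used in a similar way for Hilbert squares in \cite{DK24}. The class $2H-3\delta$ appears in \cite[Section 2.3]{IKKR} and \cite[Example 4.12]{Deb}. The cubic form on $T_U$ and the reduction modulo a vector of $A\cap T_U$, which we use in Lemma \ref{quadrics}, also occur in \cite[Section 3]{KKM}.

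No result about EPW cubes or sextics is assumed. Apart from general theorems, such as purity of the branch locus and Kleiman transversality, we quote the following facts.
\begin{itemize}
\item[(F1)] If $S$ is a K3 surface, then $S^{[3]}$ is IHS and $H^2(S^{[3]},\Z)$ is the orthogonal sum $H^2(S,\Z)\oplus\Z\delta$. Here $2\delta$ is the class of the divisor of nonreduced subschemes, and $q(\delta)=-4$. The form $q$ is deformation invariant and positive on ample classes. If one fibre of a smooth projective family over a connected base is IHS, then all are \cite{Bea}.
\item[(F2)] Birational projective IHS manifolds are deformation equivalent, and a birational map between them induces an isometry on $H^2(\,\cdot\,,\Z)$ \cite[Theorem 4.6, Lemma 2.6]{Huy}.
\item[(F3)] A line bundle $h$ on a manifold of $K3^{[3]}$-type has $\chi(h)=\binom{q(h)/2+4}{3}$ \cite{EGL}.
\item[(F4)] The coarse moduli space $\cM$ is an irreducible quasi-projective variety of dimension $20$; see \cite{GHS} and \cite[Corollary 2.4, Proposition 3.1]{Apo}.
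\item[(F5)] A general polarized K3 surface of degree $10$ is a transverse intersection of $G(2,5)\subset\PP^9$ with a $\PP^6$ and a quadric \cite{Muk}.
\item[(F6)] The tangent variety $F=\bigcup_{U\in G}\PP(T_U)$ is a quartic hypersurface in $\PP(\wedge^3W)$ \cite{Don}.
\end{itemize}

\section{The degeneracy loci}\label{loci}

Let $\cA$ and $\cT$ be the bundles on $LG$ and $G$ with fibres $A$ and $T_U$. We use the same letters for their pullbacks. Let $\cD_k\subset LG\times G$ be the degeneracy scheme with fibres $D_k^A$.

\subsection{The rank of a vector in $T_U$}
Choose a basis $u_1,u_2,u_3$ of $U$ and a complement $U'$ of $U$ in $W$. Every $p\in T_U$ has a unique expression
\begin{equation}\label{p}
p=c\,u_1\wedge u_2\wedge u_3+u_2\wedge u_3\wedge w_1+u_3\wedge u_1\wedge w_2+u_1\wedge u_2\wedge w_3,\qquad w_i\in U'.
\end{equation}
The $3\times3$ matrix $(w_1|w_2|w_3)$ represents the image of $p$ in $T_U/\wedge^3U=\wedge^2U\otimes W/U$. We call its rank the \emph{rank} of $p$. From this description of $T_U$ we get
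\begin{equation}\label{detT}
\det\cT\cong\oo_G(-4).
\end{equation}
Since $\det(\wedge^2U)\otimes\det(W/U)\cong\det U$, the determinant of the matrix is a cubic form
\begin{equation}\label{cubic}
\Sym^3\cT\to\oo_G(-1).
\end{equation}

If $p$ has rank at most $2$, we can choose the basis so that $w_3=0$, and then $p$ is divisible by the vector $u_3$. If $p$ has rank at most $1$, we can arrange $w_2=w_3=0$, and then $p$ is decomposable.

Call a subspace $K\subset T_U$ \emph{regular} if all its nonzero elements have rank at least $2$. Thus, for $A\in LG^1$, every $A\cap T_U$ is regular and of dimension at most $3$. The vectors of rank at most $1$ form a fivefold in $\PP(T_U)=\PP^9$. Hence the subspaces which are not regular have codimension at least $5-k$ in $G(k,T_U)$.

The next statement is equivalent to \cite[Lemma 2.8]{IKKR}, which is proved there with a Cremona transformation.

\begin{lem}\label{minors}
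Let $K$ be a space of $3\times3$ matrices, of dimension at most $3$, whose nonzero elements have rank at least $2$. Then the $2\times2$ minors span $\Sym^2K^\vee$.
\end{lem}

\begin{proof}
Suppose first that some vector $e_1\neq0$ is killed by no nonzero element of $K$, and extend it to a basis $e_1,e_2,e_3$. If the minors do not span, they all annihilate a tensor $p_1^2+\dots+p_r^2\in\Sym^2K$, where $r\geq1$ and the $p_a$ are independent. This means that $\sum_a p_ae_i\wedge p_ae_j=0$ for all $i,j$. Equivalently, the products $X_iX_j^t$ are symmetric, where $X_i=(p_1e_i|\dots|p_re_i)$.

The matrix $X_1$ has rank $r$, so after a change of basis in the target we have $X_1=\binom{I}{0}$. The symmetry of $X_iX_1^t$ gives $X_i=\binom{N_i}{0}$ with $N_i$ symmetric. The symmetry of $X_2X_3^t$ then gives $N_2N_3=N_3N_2$. Let $c$ be a common eigenvector of $N_2$ and $N_3$. The columns $X_ic$ of $\sum c_ap_a$ are proportional, so this nonzero element of $K$ has rank $1$, a contradiction.

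The same argument applies to the transposed matrices. In the remaining case, both $p\mapsto\ker p$ and $p\mapsto\ker p^t$ map the set of singular matrices in $\PP(K)$ onto $\PP^2$. Then $\dim K=3$ and all nonzero $p\in K$ have rank $2$. The adjugate of $p$ is a matrix of quadratic forms on $K$ of rank one. By unique factorization it equals $a(p)b(p)^t$, where $a$ and $b$ are columns of forms with $\deg a+\deg b=2$. These columns define the two kernel maps, which are surjective. So both are linear, and the entries of each form a basis of $K^\vee$. Their products span $\Sym^2K^\vee$.
\end{proof}

\subsection{Local structure}
Lift $b\in\Hom(U,W/U)$ to an endomorphism of $W$ and let it act on $\wedge^3W$ as a derivation. The quadratic form $p\mapsto\eta(p,b\cdot p)$ on $T_U$ does not depend on the lift, because an endomorphism preserving $U$ preserves $T_U$. For $K\subset T_U$ we obtain by restriction a canonical map
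\begin{equation}\label{diff}
\Hom(U,W/U)\to\Sym^2K^\vee .
\end{equation}

\begin{prop}\label{local}
Suppose that $K=A_0\cap T_{U_0}$ is regular of dimension $k\leq3$.
\begin{enumerate}
\item At $(A_0,U_0)$ the projection $\cD_k\to LG$ is smooth of relative dimension $9-\binom{k+1}{2}$, and \eqref{diff} identifies the normal space of $D_k^{A_0}$ in $G$ with $\Sym^2K^\vee$.
\item If $k=3$, then near this point the pair $\cD_3\subset\cD_2$ is analytically isomorphic over $LG$ to
\[
LG\times\{0\}\times\C^3\ \subset\ LG\times(\C^3/\pm1)\times\C^3 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose a Lagrangian space $T'$ transverse to $A_0$ and $T_{U_0}$. A Lagrangian space $\Lambda$ transverse to $T'$ is the graph of a map $\lambda\colon T_{U_0}\to T'$, and $g_\Lambda(p,p')=\eta(p,\lambda p')$ is a symmetric form on $T_{U_0}$. Near $(A_0,U_0)$ the pairing of $A$ with $T_U$ becomes the form $g=g_{T_U}-g_A$, whose kernel at $(A_0,U_0)$ is $K$. Write $g$ in blocks with respect to $K$ and a complement, and put
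\[
\mu=g_{11}-g_{12}\,g_{22}^{-1}g_{21}\in\Sym^2K^\vee .
\]
Then $\cD_j$ is locally the preimage under $\mu$ of the scheme of forms of corank at least $j$.

At $(A_0,U_0)$ the blocks $g_{11},g_{12},g_{21}$ vanish, so $\mu=0$ and $d\mu=dg_{11}$. Since $T_{\exp(tb)U_0}=\exp(tb)T_{U_0}$, the differential of $\mu$ along $G$ is \eqref{diff}. In the notation of \eqref{p}, let $b$ send $u_1$ to $w\in U'$ and kill $u_2$, $u_3$ and $U'$. Then
\[
p\wedge(b\cdot p)=-2\,u_1\wedge u_2\wedge u_3\wedge w\wedge w_2\wedge w_3 .
\]
Varying $w$ and permuting the indices, we get all $2\times2$ minors of $(w_1|w_2|w_3)$. By Lemma \ref{minors} the map \eqref{diff} is surjective. So the entries of $\mu$ are part of a system of coordinates on $LG\times G$ relative to $LG$. Both claims follow, since the scheme of quadratic forms of rank at most $1$ in three variables is $\C^3/\pm1$.
\end{proof}

\subsection{Irreducibility}

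\begin{prop}\label{irred}
For $A\in LG^1$ the scheme $D_2^A$ is a normal irreducible sixfold. Its singular locus is $D_3^A$, which is a nonempty smooth threefold.
\end{prop}

\begin{proof}
By Proposition \ref{local} we only have to show that $D_3^A$ is nonempty and $D_2^A$ is connected.

Let $k=2$ or $3$. The triples $(U,K,A)$ with $K\subset A\cap T_U$ and $\dim K=k$ form a tower of bundles over $G$, with fibres $G(k,10)$ and the Lagrangian Grassmannian of $K^\perp/K$. For a general triple, $K$ is regular and equal to $A\cap T_U$. Hence $\cD_k$ is irreducible of dimension $9+k(10-k)+\binom{11-k}{2}$, which is $61$ for $k=2$ and $58$ for $k=3$. Moreover, the proper map $\cD_k\to LG$ is smooth somewhere, so it is surjective.

The triples with $k=2$ and $K$ not regular have codimension at least $3$. Therefore $\cD_2\to LG$ is smooth outside a subset of codimension at least $3$. We conclude by a standard argument. Let $\cD'$ be the normalization of $(\cD_2)_{\rm red}$ and let $\cD'\to B'\to LG$ be the Stein factorization. If $B'\to LG$ is not \'etale, then by purity it is ramified along a divisor. Over the smooth locus of the normal variety $B'$, the preimage of this divisor is a divisor in $\cD'$ at no point of which $\cD'\to LG$ is smooth. This is impossible. So $B'\to LG$ is \'etale, and it is an isomorphism because $LG$ is simply connected. Thus all fibres of $\cD'\to LG$ are connected, and so are their images $D_2^A$.
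\end{proof}

\section{The canonical double cover}\label{cover}

Let $B\subset LG^1$ be a Zariski open set on which $\det\cA$ is trivial. Any two points of $LG^1$ lie in such a set, namely the complement of a suitable Pl\"ucker hyperplane. In this section we restrict all families to $B$.

On $\cD^\circ=\cD_2\setminus\cD_3$ the spaces $A\cap T_U$ form a bundle $\cK$ of rank $2$. The form $\eta$ gives a perfect pairing between $\cA/\cK$ and $\cT/\cK$, so by \eqref{detT}
\[
(\det\cK)^2\cong\det\cA\otimes\det\cT\cong\oo_G(-4).
\]
By Proposition \ref{local} the normal bundle of $\cD^\circ$ in $B\times G$ is $\Sym^2\cK^\vee$. Hence the relative canonical bundle $\omega$ of $\cD^\circ\to B$ satisfies
\[
\omega\cong\oo_G(-6)\otimes(\det\cK)^{-3},\qquad\omega^2\cong\oo .
\]

Choose a nowhere vanishing section $\sigma$ of $\omega^2$. Its square roots form an \'etale double cover
\[
\cY^\circ=\{\theta\in\omega\mid\theta^2=\sigma\}\to\cD^\circ .
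\]
Let $\cY$ be the normalization of $\cD_2$ in $\cY^\circ$, and let $f\colon Y_A\to D_2^A$ be the fibre of $\cY\to\cD_2$ over $A\in B$.

\begin{prop}\label{smooth}
The family $\cY\to B$ is smooth and projective. Each $Y_A$ is an irreducible sixfold with trivial canonical bundle, and $f$ is branched exactly along $D_3^A$. Up to isomorphism, $f$ depends only on $A$.
\end{prop}

\begin{proof}
Near a point of $\cD_3$, Proposition \ref{local} presents $\cD_2$ as the quotient of $B\times\C^3\times\C^3$ by the involution $(A,x,y)\mapsto(A,-x,y)$. Put $dx\wedge dy=dx_1\wedge dx_2\wedge dx_3\wedge dy_1\wedge dy_2\wedge dy_3$. By Hartogs' theorem the pullback of $\sigma$ is a unit times $(dx\wedge dy)^2$. So it is locally the square of a form $\theta=u\,dx\wedge dy$ with $u$ a unit. The function $u^2$ is invariant, and $u$ does not vanish at the fixed points, so $u$ is invariant. As there are three coordinates $x_i$, the involution changes the sign of $\theta$.

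Consequently $\theta$ identifies $\{x\neq0\}$ locally with $\cY^\circ$. By uniqueness of the normalization, $\cY$ is locally $B\times\C^3\times\C^3$. Thus $\cY\to B$ is smooth, and the tautological $6$-form on $\cY^\circ$ extends without zeros. There is a single point over each point of $D_3^A$. Since $D_3^A\neq\emptyset$ and $D_2^A$ is irreducible, $Y_A$ is connected. The map $\cY\to\cD_2$ is finite, so the pullback of $\oo_G(1)$ is relatively ample. Finally, $D_2^A$ is normal and projective, so the restriction of $\sigma$ to its smooth locus is unique up to a scalar.
\end{proof}

\begin{lem}\label{lift}
Let $A\in LG^1$ and let $X$ be a smooth projective sixfold with trivial canonical bundle. Every dominant rational map $\psi\colon X\dashrightarrow D_2^A$ factors as $f\circ\varphi$ for a rational map $\varphi\colon X\dashrightarrow Y_A$. If $\deg\psi\leq2$, then $\varphi$ is birational.
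\end{lem}

\begin{proof}
The blow-up of $D_2^A$ along $D_3^A$ is smooth. A typical chart has coordinates $t=x_1^2$, $s_2=x_2/x_1$, $s_3=x_3/x_1$ and $y$, and in it
\[
(dx\wedge dy)^2=\tfrac14\,t\,(dt\wedge ds_2\wedge ds_3\wedge dy)^2 .
\]
So $\sigma$ is a regular bicanonical form on a smooth projective model of $D_2^A$. Hence $\psi^*\sigma$ is a nonzero regular bicanonical form on $X$. As the canonical bundle of $X$ is trivial, $\psi^*\sigma=\theta^2$ for a volume form $\theta$. On the open set where $\psi$ is an \'etale map to $D_2^A\setminus D_3^A$, the form $\theta$ selects a square root of $\sigma$ at the image of each point. This defines $\varphi$. Since $Y_A$ is irreducible, $\deg\psi=2\deg\varphi$.
\end{proof}

\section{A special Lagrangian space}\label{special}

Write $W=V\oplus\C v_0$ and identify $\wedge^5V$ with $\C$. Then $\wedge^3V$ is dual to $\wedge^2V$, and in this section $\perp$ refers to this duality. Let $L\subset\wedge^2V$ be a subspace of dimension $7$ and $Q$ a symmetric bilinear form on $L$, with $(L,Q)$ very general. By (F5),
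\[
S=\{[x]\in G(2,V)\cap\PP(L)\mid Q(x,x)=0\}
\]
is a transverse intersection and a K3 surface spanning $\PP(L)$, with $\Pic S=\Z H$ and $H^2=10$. We shall use two properties.
\begin{itemize}
\item[(a)] \emph{The space $L^\perp$ contains no nonzero decomposable vector.} Indeed, a general plane in $\PP^9$ misses the sixfold $G(3,V)$.
\item[(b)] \emph{A linear subspace of $\PP(L)$ of codimension at least $2$ meets $S$ in a finite set.} Indeed, all hyperplane sections of $S$ are integral, so two distinct ones have no common component.
\end{itemize}

For $w=v+cv_0\in W$, with $v\in V$, define a symmetric form on $L$ by
\[
Q_w(x,y)=v\wedge x\wedge y+c\,Q(x,y).
\]
All these quadrics contain $S$. For $w\in v_0+V$ we have $Q_w(x,x)=Q(x,x)$ when $x$ is decomposable, so $Q_w$ cuts out $S$ on $G(2,V)\cap\PP(L)$. For such a $w$ put
\begin{equation}\label{A}
A=\{\xi+w\wedge x\mid \xi\in\wedge^3V,\ x\in L,\ \ \xi\wedge y+Q_w(x,y)=0\ \text{ for all }y\in L\}.
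\end{equation}
This space does not depend on $w\in v_0+V$, because $\xi+(v_0+v)\wedge x=(\xi+v\wedge x)+v_0\wedge x$. It is an extension of $L$ by $L^\perp$, so it has dimension $10$. It is Lagrangian because $Q$ is symmetric.

Every $T_U$ has a similar shape, namely
\[
T_U=N^\perp\oplus(w\wedge N)\qquad\text{with } N\subset\wedge^2V,\ w\in v_0+V.
\]
If $U\not\subset V$, we write $U=U_2\oplus\C w$ with $U_2\subset V$ and take $N=U_2\wedge V$, so that $N^\perp=\wedge^2U_2\wedge V$. If $U\subset V$, we take $w=v_0$ and $N=\wedge^2U$, so that $N^\perp=\wedge^2U\wedge V$. In both cases put $M=L\cap N$.

\begin{lem}\label{kernel}
If $U\not\subset V$, then $\dim M=4$ and $A\cap T_U\cong\ker(Q_w|_M)$. If $U\subset V$, then $\dim(A\cap T_U)=\dim M+\dim\ker(Q|_M)$.
\end{lem}

\begin{proof}
Let $\xi\in N^\perp$ and $x\in N$. By \eqref{A}, the vector $\xi+w\wedge x$ lies in $A$ if and only if $x\in M$ and $\xi|_L=-Q_w(x,\cdot)$. The image of $N^\perp$ in $L^\vee$ is the annihilator of $M$. So we have an exact sequence
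\[
0\to L^\perp\cap N^\perp\to A\cap T_U\to\ker(Q_w|_M)\to0 .
\]
If $U\not\subset V$, all vectors of $N^\perp$ are decomposable. Then $L^\perp\cap N^\perp=0$ by (a), and $\dim M=7+7-10=4$. If $U\subset V$, then $\dim L+\dim N=10$, so $\dim(L^\perp\cap N^\perp)=\dim M$.
\end{proof}

\begin{lem}\label{inLG1}
The space $A$ belongs to $LG^1$.
\end{lem}

\begin{proof}
By (a) there is no nonzero decomposable vector in $A\cap\wedge^3V=L^\perp$. Any other decomposable vector has the form $w\wedge x$ with $w\in v_0+V$ and $[x]\in G(2,V)$. If it lies in $A$, then $x\in L$ and $Q_w(x,\cdot)=0$. Then $[x]$ is a point of $S$ at which the quadric $Q_w$ is singular, contrary to transversality.

Let $U\not\subset V$. The space $\PP(N)=\PP^6$ contains the fourfold in $G(2,V)$ of subspaces meeting $U_2$ nontrivially. Hence $\PP(M)=\PP^3$ contains a curve of $G(2,V)$. By (b) this curve is not in $S$, so $Q_w|_M\neq0$ and $\dim(A\cap T_U)\leq3$.

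Let $U\subset V$. Then $\PP(M)\subset G(2,V)$, so by (b) the quadric $Q$ has finitely many zeros on $\PP(M)$. Thus $\dim M\leq2$, and $Q|_M\neq0$ if $\dim M=2$. Again $\dim(A\cap T_U)\leq3$.
\end{proof}

For $([x_1],[x_2],[x_3])\in S^3$ let $\ell_i\subset V$ be the $2$-dimensional subspace given by $x_i$. Call the triple \emph{good} if $\ell_i\cap\ell_j=0$ for $i\neq j$ and $\ell_1+\ell_2+\ell_3=V$.

\begin{lem}\label{good}
The triples which are not good form a closed subset of codimension at least $2$ in $S^3$.
\end{lem}

\begin{proof}
If $\ell_2$ meets $\ell_1$ nontrivially, then $x_2\in L\cap(\ell_1\wedge V)$, a space of dimension $4$ by Lemma \ref{kernel}. If $V_4=\ell_1\oplus\ell_2$ contains $\ell_3$, then $x_3\in L\cap\wedge^2V_4$. This space has dimension $3$ by (a), since $(\wedge^2V_4)^\perp=\wedge^3V_4$ consists of decomposable vectors. In both cases (b) leaves finitely many choices for the point in question.
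\end{proof}

Define $\phi_{ij}\in W^\vee$ by $\phi_{ij}(w)=Q_w(x_i,x_j)$. As in \cite[Section 4]{IKKR}, we assign to a triple the space of those quadrics $Q_w$ which vanish on its span:
\[
\psi(x_1,x_2,x_3)=\ker\phi_{12}\cap\ker\phi_{13}\cap\ker\phi_{23}\subset W .
\]

\begin{prop}\label{psi}
For a good triple the forms $\phi_{12},\phi_{13},\phi_{23}$ are independent. The resulting rational map $\psi\colon S^{[3]}\dashrightarrow G$ dominates $D_2^A$ and has degree at most $2$ onto it.
\end{prop}

\begin{proof}
There is a nontrivial relation $u_1+u_2+u_3=0$ with $u_i\in\ell_i$. No $u_i$ is zero, because $\ell_i\cap\ell_j=0$. Write $x_i=u_i\wedge e_i$. Then $u_1,u_2,e_1,e_2,e_3$ is a basis of $V$, and
\begin{equation}\label{wedge}
x_i\wedge x_j=\pm\,u_1\wedge u_2\wedge e_i\wedge e_j\qquad(i\neq j).
\end{equation}
So the restrictions of the three forms to $V$ are independent, with common kernel $U_2=\langle u_1,u_2\rangle$. Hence $U=\psi(x_1,x_2,x_3)$ equals $U_2\oplus\C w$ for some $w\in v_0+V$.

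The span $P=\langle x_1,x_2,x_3\rangle$ is a hyperplane in $M=L\cap(U_2\wedge V)$, and $Q_w$ vanishes on it. Therefore $Q_w|_M$ has rank at most $2$, and $U\in D_2^A$ by Lemma \ref{kernel}.

By Lemma \ref{inLG1} the form $Q_w|_M$ is not zero, so it vanishes on at most two hyperplanes. Thus $U$ leaves at most two possibilities for $P$. By \eqref{wedge}, the only decomposable vectors in $P$ are the multiples of the $x_i$, so $P$ determines the unordered triple. Hence $\psi$ is at most two-to-one on unordered good triples. Its image has dimension $6$ and is dense in $D_2^A$ by Proposition \ref{irred}.
\end{proof}

\begin{prop}\label{specialfibre}
The variety $Y_A$ is IHS of $K3^{[3]}$-type, and $h$ has degree $4$ and divisibility $2$.
\end{prop}

\begin{proof}
By Lemma \ref{lift} and Proposition \ref{psi}, the map $\psi$ lifts to a birational map $\varphi\colon S^{[3]}\dashrightarrow Y_A$. So $Y_A$ is simply connected and its $2$-forms are the multiples of a single one. The cube of this form is a nonzero section of the trivial canonical bundle, so the form is nowhere degenerate. Thus $Y_A$ is IHS. By (F2) it is of $K3^{[3]}$-type and $\varphi^*$ is an isometry.

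We compute $\varphi^*h=\psi^*\oo_G(1)$. Remove the small diagonal from $S^3$ and blow up the three large diagonals, with exceptional divisors $E_{ij}$. The quotient of this variety by the symmetric group is an open subset of $S^{[3]}$ with complement of codimension $2$. Pullback from $\Pic S^{[3]}$ is injective, and it sends $H$ to $H_1+H_2+H_3$ and $\delta$ to $\sum E_{ij}$.

The Pl\"ucker coordinates of $\psi$ are the coefficients of $\phi_{12}\wedge\phi_{13}\wedge\phi_{23}$, which are sections of $2(H_1+H_2+H_3)$. By Lemma \ref{good} and Proposition \ref{psi}, the only divisors on which they can all vanish are the $E_{ij}$. By symmetry the order of vanishing $m$ is the same along each of these. Hence $\varphi^*h=2H-m\delta$. Choose the vectors $x_1$, $x_2$ by one local holomorphic lift of $S$ to $L$. Then
\[
\phi_{12}(w)=-\tfrac12\,Q_w(x_1-x_2,x_1-x_2),\qquad
\phi_{13}\wedge\phi_{23}=(\phi_{13}-\phi_{23})\wedge\phi_{23}.
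\]
These vanish along $x_1=x_2$ to orders at least $2$ and $1$, so $m\geq3$. On the other hand $h$ is ample, so $0<q(h)=40-4m^2$. It follows that
\[
\varphi^*h=2H-3\delta,\qquad q(h)=4 .
\]
The product of this class with $\alpha+n\delta$, where $\alpha\in H^2(S,\Z)$, is $2H\cdot\alpha+12n$. Since $H$ is primitive in a unimodular lattice, the divisibility is $2$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{inLG1} the open set $LG^1$ is nonempty. Propositions \ref{irred} and \ref{smooth} give the singular locus and the double cover for every $A\in LG^1$. They also put $(Y_A,h)$ in a smooth polarized family, over an irreducible base, with the special sixfold of Proposition \ref{specialfibre}. By (F1), $Y_A$ is IHS of $K3^{[3]}$-type and $h$ has degree $4$ and divisibility $2$.

\begin{rem}
Since $Y_A\setminus f^{-1}(D_3^A)$ is simply connected, it is the universal cover of $D_2^A\setminus D_3^A$. So $f$ is the only normal irreducible double cover which is \'etale over this set. In particular it agrees with the covers of \cite{IKKR} and \cite{DK20}.
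\end{rem}

It remains to treat $\cM$. Each family $\cY\to B$ of Section \ref{cover} defines a morphism $B\to\cM$. As $LG$ is rational, the following statement completes the proof.

\begin{prop}\label{dominant}
The rational map $LG\dashrightarrow\cM$, $A\mapsto(Y_A,h)$, is dominant.
\end{prop}

We deduce it from a lemma on quadrics.

\begin{lem}\label{quadrics}
Let $A\in LG^1$ be general.
\begin{enumerate}
\item Every quadric in $\PP(\wedge^3W)$ which contains $D_2^A$ contains $G$.
\item A quadratic form on $A$ which vanishes on $A\cap T_U$ for all $U\in D_2^A\setminus D_3^A$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega\subset\PP(\wedge^3W)$ be the variety of $3$-vectors divisible by a vector. It is the image of a $\PP^9$-bundle over $\PP(W)$, so $\dim\Omega\leq14$. The symplectic group acts transitively on $\PP(\wedge^3W)$. By Kleiman transversality and (F6), $F\cap\PP(A)$ is a reduced quartic hypersurface of $\PP(A)$ and $\dim(\Omega\cap\PP(A))\leq4$. Let $Z\subset\PP(A)$ be the union of $\Omega\cap\PP(A)$ and of the planes $\PP(A\cap T_U)$ for $U\in D_3^A$. It is closed, of dimension at most $5$. Consider
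\[
I=\{(U,[p])\in G\times\PP(A)\mid p\in T_U\},\qquad I^\circ=\{(U,[p])\in I\mid[p]\notin Z\}.
\]
The set $I$ is cut out by ten equations in the $18$-fold $\PP(\cT)$, so all its components have dimension at least $8$. The image of $I^\circ$ in $\PP(A)$ is $(F\cap\PP(A))\setminus Z$.

We claim that the quadrics in (1) and (2), pulled back by the two projections, vanish on $I^\circ$. Given $(U,[p])\in I^\circ$, choose a plane in $\PP(A)=\PP^9$ through $[p]$ which misses $Z$. Its preimage in $I$ is cut out by seven equations, so it contains an irreducible complete curve through $(U,[p])$. Let $C$ be the normalization of this curve, let $\cL$ be the pullback of $\oo_{\PP(A)}(-1)$ to $C$, and put $d=-\deg\cL$.

The line bundle $\cL$ is a subbundle of both $\cT$ and $A\otimes\oo_C$. Its nonzero vectors have rank $3$, because the plane misses $\Omega$. So \eqref{cubic} gives $\cL^3\cong\oo_G(-1)$ on $C$. Thus $\oo_G(1)$ has degree $3d$, and $d>0$ since $C$ is not contracted by both projections. The scheme-theoretic preimage $R\subset C$ of $D_2^A$ is defined by the determinant of the pairing between the rank $9$ bundles $\cT/\cL$ and $(A\otimes\oo_C)/\cL$. By \eqref{detT} this is a section of $\oo_G(4)\otimes\cL^2$, which has degree $10d$. Therefore a section of a line bundle of degree less than $10d$ which vanishes on $R$ is zero.

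A quadric as in (1) gives a section of $\oo_G(2)$, of degree $6d$, which vanishes on $R$. For (2), note that $R$ maps to the smooth variety $D_2^A\setminus D_3^A$. There $\cK$ is the kernel of a map $A\otimes\oo\to\cT^\vee$ of constant rank, so $\cL|_R\subset\cK|_R$. Hence a form as in (2) gives a section of $\cL^{-2}$, of degree $2d$, which vanishes on $R$. Both sections are zero, and the claim follows.

A form as in (2) now vanishes on a reduced quartic hypersurface, so it is zero.

For (1), the scheme $D_1^A$ is the zero scheme of a section of $\oo_G(4)$. By Proposition \ref{local} it is smooth of dimension $8$ outside the sixfold $D_2^A$. It is integral, because $\Pic G=\Z\,\oo_G(1)$ and so two components would meet in dimension $7$. The part of $I$ over $D_2^A$ has dimension at most $7$, and elsewhere $I\to D_1^A$ is injective. So $I^\circ$ dominates $D_1^A$. A quadric as in (1) therefore contains an integral quartic section of $G$, and hence contains $G$.
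\end{proof}

\begin{proof}[Proof of Proposition \ref{dominant}]
Shrink $B$ so that Lemma \ref{quadrics} holds for all $A\in B$. By Proposition \ref{local} the family $\cD_2\to B$ is flat, so it defines a morphism from $B$ to the Hilbert scheme of $G$.

This morphism has finite fibres. Otherwise there is a holomorphic arc $A_t$ in $B$, with nonzero tangent vector at $t=0$, along which $D_2^{A_t}$ is constant. The tangent vector is the quadratic form $\kappa$ on $A_0$ given by $\kappa(a_0)=\eta(a_0,\dot a_0)$, for any holomorphic choice of $a_t\in A_t$. Let $U\in D_2^{A_0}\setminus D_3^{A_0}$. For small $t$ the spaces $A_t\cap T_U$ have dimension $2$, so every $a_0\in A_0\cap T_U$ extends to $a_t\in A_t\cap T_U$. Since $T_U$ is Lagrangian, $\kappa(a_0)=0$. Lemma \ref{quadrics}(2) gives $\kappa=0$, a contradiction.

By (F3) and Kodaira vanishing, $h^0(Y_A,h)=20$. By Lemma \ref{quadrics}(1), applied to squares of linear forms, $D_2^A$ spans $\PP^{19}$. So $f$ is given by the complete linear system $|h|$. Consequently, if $A,A'\in B$ have the same image in $\cM$, a projective transformation takes $D_2^A$ to $D_2^{A'}$. It preserves $G$, which by Lemma \ref{quadrics}(1) is the intersection of the quadrics containing either of them.

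The group of projective transformations preserving $G$ has identity component $PGL(W)$, of dimension $35$. Each fibre of $B\to\cM$ maps with finite fibres into one orbit of this group on the Hilbert scheme, so it has dimension at most $35$. The image of $B$ thus has dimension at least $55-35=20$, and it is dense in $\cM$ by (F4).
\end{proof}

\end{document}
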